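\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\CSP}{\textsc{CSP}}
\newcommand{\LHom}{\textsc{LHom}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\near}{\operatorname{near}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cY}{\mathcal{Y}}

\title{Beyond lists: tight bounds for centrally conservative\\ constraint problems on bounded-treewidth graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Okrasa, Piecyk, and Rz\k{a}\.zewski determined, for every graph $H$, the best base $k$ for which list homomorphism to $H$ can be solved in time $k^t\cdot n^{\Oh(1)}$ on graphs of treewidth $t$. We extend their classification to constraint problems in which lists are available only up to an equivalence relation, or not at all.

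For a finite constraint language $\Gamma$, let $s(\Gamma)$ be the largest size of a quotient of a subalgebra on which all polymorphisms act as projections. We prove that $\CSP(\Gamma)$
\begin{itemize}
\item can be solved in time $s(\Gamma)^t\cdot n^{\Oh(1)}$, given a tree decomposition of width $t$, if the polymorphism algebra is conservative modulo a hypercentral congruence,
\item cannot be solved in time $(s(\Gamma)-\varepsilon)^t\cdot n^{\Oh(1)}$, for any $\Gamma$ with $s(\Gamma)\ge2$, unless the Primal Pathwidth SETH fails.
\end{itemize}
The algorithm covers all list problems, all languages containing a group operation, and their combinations. The width has to be measured only on the variables whose lists are hard, which strengthens the known result even for graphs. Besides discarding values, the algorithm runs dynamic programming on the orbits of an automorphism group of the instance. Whether $s(\Gamma)$ is the optimal base for every language remains open.
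\end{abstract}

\section{Introduction}

Dynamic programming over a tree decomposition of width $t$ solves a constraint problem with $d$ values per variable in time $d^t\cdot n^{\Oh(1)}$. Lokshtanov, Marx, and Saurabh~\cite{LMS} showed that for graph coloring the base $d$ is optimal, assuming the Strong Exponential Time Hypothesis (SETH). For many other problems it is not, and finding the best base amounts to finding out what an algorithm really has to remember about a bag.

Our lower bound uses the \emph{Primal Pathwidth SETH} (pw-SETH) of Lampis~\cite{Lampis}. It asserts that for no $\varepsilon>0$ can \textsc{3-Sat} be solved in time $(2-\varepsilon)^t\cdot n^{\Oh(1)}$, given a path decomposition of width $t$ of the primal graph. It follows from the SETH for clauses of unbounded size, and it is not affected by the recently reported refutations of the ETH; see the discussion in~\cite{GMOPRZ}.

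\begin{theorem}[Lampis~\cite{Lampis}]\label{thm:lampis}
Assume the pw-SETH. For $k\ge3$ and $\varepsilon>0$, no algorithm solves $k$-\textsc{Coloring} in time $(k-\varepsilon)^t\cdot n^{\Oh(1)}$, given a path decomposition of width $t$.
\end{theorem}

\paragraph{List homomorphisms.}
In $\LHom(H)$ we look for a homomorphism from an input graph to $H$ that sends every vertex to a member of its list. Egri, Marx, and Rz\k{a}\.zewski~\cite{EMR} found the optimal base for reflexive $H$. The classification for all graphs is the starting point of this paper.

\begin{theorem}[Okrasa, Piecyk, Rz\k{a}\.zewski~\cite{OPR}]\label{thm:opr}
For every connected graph $H$ that is not a bi-arc graph there is an integer $i^*(H)$ such that $\LHom(H)$ can be solved in time $i^*(H)^t\cdot n^{\Oh(1)}$, given a tree decomposition of width $t$. Under the SETH, the base cannot be lowered.
\end{theorem}

Without lists much less is known. Okrasa and Rz\k{a}\.zewski~\cite{OR} settled graph homomorphism for projective cores, and obtained a classification for all graphs conditional on two algebraic conjectures. Greilhuber \emph{et al.}~\cite{GMOPRZ} recently settled finite-valued problems with lists, and named an optimal base for every finite language as the general goal.

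\paragraph{Constraint problems.}
A \emph{language} $\Gamma$ is a finite set of relations on a finite set $A$. An instance of $\CSP(\Gamma)$ is a set of constraints that apply these relations to variables,, and its \emph{primal graph} joins variables that share a constraint. We assume that $\Gamma$ contains all one-element unary relations. Section~\ref{sec:hard} recalls why this loses no generality.

A \emph{polymorphism} is an operation on $A$ that, applied coordinatewise, preserves every relation of $\Gamma$. We regard $A$ as an algebra whose operations are all the polymorphisms. It is \emph{idempotent}: $f(x,\dots,x)=x$ for every operation $f$. An algebra is \emph{conservative} if each of its nonempty subsets is a subalgebra. The algebra $A$ is conservative exactly when its operations preserve all lists. By the theorem of Bulatov~\cite{Bulatov17} and Zhuk~\cite{Zhuk}, the polymorphisms determine whether $\CSP(\Gamma)$ is polynomial or NP-complete.

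\subsection{Our results.}

\begin{definition}[$s(\Gamma)$]
A \emph{projection algebra} is an algebra in which every operation is a projection. For a finite idempotent algebra $B$, let $s(B)$ be the largest size of a projection algebra that is a quotient of a subalgebra of $B$. Put $s(\Gamma):=s(A)$.
\end{definition}

\begin{definition}[Centrally conservative]\label{def:cc}
A congruence $\mu$ of an algebra is \emph{hypercentral} if there are congruences $\theta_0\subseteq\dots\subseteq\theta_\ell=\mu$, with $\theta_0$ the equality, such that the following holds. For every $i<\ell$, every term operation $f$, all tuples $\mathbf u,\mathbf u'$ that are coordinatewise $\theta_{i+1}$-related, and all tuples $\mathbf c,\mathbf d$,
\begin{equation}\label{eq:tc}
f(\mathbf u,\mathbf c)\mathrel{\theta_i}f(\mathbf u',\mathbf c)\quad\Longrightarrow\quad f(\mathbf u,\mathbf d)\mathrel{\theta_i}f(\mathbf u',\mathbf d).
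\end{equation}
An algebra is \emph{nilpotent} if its full congruence is hypercentral. A language is \emph{centrally conservative} if $A$ has a hypercentral congruence $\mu$ such that $A/\mu$ is conservative.
\end{definition}

If $\mu$ is the equality, we get all list problems. If $\mu$ is the full congruence, we get all nilpotent algebras, where no nontrivial lists need be available. Throughout, $n$ is the total length of the input, including the decomposition.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a fixed language and let $k=s(\Gamma)$.
\begin{enumerate}
\item[(a)] If $\Gamma$ is centrally conservative, then $\CSP(\Gamma)$ can be solved in time $k^t\cdot n^{\Oh(1)}$, given a tree decomposition of width $t$ of the primal graph.
\item[(b)] If $k\ge2$ and the pw-SETH holds, then for no $\varepsilon>0$ can $\CSP(\Gamma)$ be solved in time $(k-\varepsilon)^t\cdot n^{\Oh(1)}$, even given a path decomposition of width $t$.
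\end{enumerate}
\end{theorem}

We prove part (a) in a stronger form. Let $D_v$ be the set of values allowed by the unary constraints on a variable $v$. The \emph{cost} of a tree decomposition is
\[
\Lambda:=\max_{\text{bags }Y}\ \prod_{v\in Y}s(D_v).
\]

\begin{theorem}\label{thm:cost}
If $\Gamma$ is centrally conservative, then $\CSP(\Gamma)$ can be solved in time $\Lambda\cdot n^{\Oh(1)}$, given a tree decomposition of cost $\Lambda$.
\end{theorem}

Call $v$ \emph{hard} if $s(D_v)\ge2$. All other variables can be added to every bag at no cost. So in Theorem~\ref{thm:main}(a) it suffices to have a decomposition of the subgraph \emph{induced by the hard variables}. The rest of the instance may have any treewidth, and may be attached to the hard part in any way.

The next corollary gives a concrete family covered by the theorem.

\begin{corollary}\label{cor:groups}
Let $A=B\times G$, where $B$ is a finite set and $G$ is a finite group. Suppose that $\Gamma$ contains the sets $B'\times G$ for all $B'\subseteq B$, the relation ``$x$ and $y$ have the same first coordinate'', and the relation ``the second coordinates satisfy $xy=z$''. Whatever other relations $\Gamma$ contains, Theorems~\ref{thm:main} and~\ref{thm:cost} apply to it.
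\end{corollary}

For $|G|=1$ this is the list problem for an arbitrary relational structure. For $|B|=1$ it covers systems of equations over every finite group or ring, with arbitrary further constraints.

\paragraph{Nilpotent domains.}
We first treat the case where all domains are nilpotent. Here discarding values is not enough, as the example in Section~\ref{sec:special} illustrates. We insert the constraints one at a time and keep some solutions of the current instance. These solutions yield a retraction, after which the solution set has at most $\Lambda$ \emph{orbits} on each bag. The dynamic programming works with these orbits.

\paragraph{General domains.}
We then reduce the general case to the nilpotent one. We split some variables into independent copies and study what happens when the copies are glued back. Polymorphisms move a solution into smaller domains, but they may separate two copies that should be equal. The conservative quotient lets us bring the copies back together modulo $\mu$, and hypercentrality lets us finish the repair.

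\subsection{Comparison to the previous work.}

For a graph $H$ with all lists, Theorems~\ref{thm:opr} and~\ref{thm:main} describe the same optimal base, so under the SETH we have $s=i^*(H)$. Theorem~\ref{thm:cost} adds that only hard vertices count towards the width. In one respect our result is weaker: the algorithm of~\cite{OPR} is also polynomial in $|H|$, whereas the degree of our polynomial depends on $\Gamma$. The result of~\cite{GMOPRZ} assumes all lists, and requires all other cost functions to be finite-valued, so it does not cover the problems considered here.

Several of our tools have precedents. Inserting constraints while keeping generating solutions is the scheme of Bulatov and Dalmau~\cite{BD}. Permutation group algorithms were applied to constraint problems by Feder and Vardi~\cite{FV}. Retractions built from solutions appear in the work of Mar\'oti~\cite{Maroti} and Bulatov~\cite{Bulatov17}. Lemma~\ref{lem:return} is an argument about twin polynomials in the style of Kearnes~\cite{Kearnes}, and Lemma~\ref{lem:absorb} is a special case of a result of Barto, Kozik, and Stanovsk\'y~\cite{BKS}. Strong components and their rectangularity come from the proofs of the conservative dichotomy~\cite{Bulatov11,Barto}; our proof of rectangularity uses the center argument from absorption theory~\cite{BK}. Lemma~\ref{lem:typeI} resembles the use of minimal unsatisfiable formulas in the theory of autarkies~\cite{Kullmann}. The lower bound is a direct application of the algebraic approach~\cite{BJK}. We do not use any CSP dichotomy theorem.

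\subsection{Notation.}

All algebras are finite and idempotent, and are obtained from $A$ by taking subalgebras, products, and quotients. A \emph{term} is a term operation. We write $B\le C$ if $B$ is a subalgebra of $C$, and $P|_M$ for the projection of a set of assignments $P$ to a set of coordinates $M$.

Condition~\eqref{eq:tc} passes to subalgebras and products. So a hypercentral congruence of $A$ induces, coordinatewise, a hypercentral congruence on every $P\le A^m$, and the classes of the latter are nilpotent. Likewise, subalgebras of finite products of nilpotent algebras are nilpotent.

Let $r$ be the largest arity in $\Gamma$. An \emph{instance} $I$ has variables $v$ with domains $D_v\le A$, and constraints. Each constraint has a scope of at most $r$ distinct variables, and a relation that is a subalgebra of the product of their domains. Every instance of $\CSP(\Gamma)$ can be put in this form; an empty domain or relation is rejected at once. The solution set $\Sol(I)$ is closed under all terms. A partial assignment is \emph{feasible} if it extends to a solution.

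We may delete constraints, project variables out of constraints, and restrict domains to subalgebras. None of this invalidates the decomposition or increases its cost. Singletons are subalgebras, so our decision algorithms also find solutions, with polynomial overhead.

\section{Algorithm for nilpotent domains}

In this section we prove the following.

\begin{theorem}\label{thm:nil}
Instances in which all domains are nilpotent can be solved in time $\Lambda\cdot n^{\Oh(1)}$.
\end{theorem}

\subsection{Basic properties}

An algebra is \emph{affine} if there is an abelian group on its universe such that $x-y+z$ is a term and all terms commute with it. We need one structural fact. Nilpotent algebras are solvable, and so are their quotients~\cite[Chapter~7]{HM}. A simple solvable algebra is abelian, and the finite idempotent simple abelian algebras were classified in~\cite{Valeriote,Szendrei}. Together these results give the following.

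\begin{lemma}[\cite{HM,Szendrei,Valeriote}]\label{lem:top}
Every finite idempotent nilpotent algebra with at least two elements has a homomorphism onto an algebra with at least two elements that is affine or is a projection algebra.
\end{lemma}

The next lemma says that a step inside a class of a hypercentral congruence can be undone.

\begin{lemma}[Return lemma]\label{lem:return}
Let $\mu$ be a hypercentral congruence of $P$, let $F$ be a term, and let $x\in P$. For a tuple $\mathbf y$ over $P$, put $\alpha(z):=F(z,\mathbf y)$ and $\beta(z):=F(z,x,\dots,x)$. If $\alpha(x)\mathrel\mu x$, then some composition of the maps $\alpha$ and $\beta$ sends $\alpha(x)$ to $x$.
\end{lemma}
\begin{proof}
Both maps preserve the $\mu$-class $B$ of $x$. For $q=|P|!$ the map $\beta^q$ is idempotent. Let $U:=\beta^q(B)$, and note that $x\in U$.

Take distinct $u,u'\in U$ and choose $i$ with $(u,u')\in\theta_{i+1}\setminus\theta_i$. The maps $\beta^q\alpha^q$ and $\beta^q\beta^q$ arise from the same term with different parameters, and the second fixes $u$ and $u'$. By~\eqref{eq:tc}, the first does not identify $u$ with $u'$. Hence $\beta^q\alpha^q$ permutes $U$, and a positive power of it fixes $x$. This power begins with an application of $\alpha$.
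\end{proof}

\begin{lemma}\label{lem:absorb}
Let $B$ be nilpotent, let $B'\le B$ be nonempty, and let $f$ be a ternary term. If $f(x,y,z)\in B'$ whenever at least two of $x,y,z$ lie in $B'$, then $B'=B$.
\end{lemma}
\begin{proof}
We use induction on $|B|$. If $|B|\ge2$, take $\varphi\colon B\to Q$ from Lemma~\ref{lem:top}. Let $b\in\varphi(B')$ and $x\in Q$. Then $\varphi(B')$ contains $f(x,b,b)$, $f(b,x,b)$, and $f(b,b,x)$. If $Q$ is a projection algebra, one of these is $x$. If $Q$ is affine, their sum minus $2b$ is $x$, and $\varphi(B')$ is a coset. So $B'$ meets every fiber of $\varphi$, and by induction it contains every fiber.
\end{proof}

If $Q$ is a projection algebra with at least two elements, each term $f$ acts on $Q$ as the projection to a unique argument $\xi(f)$. We call $\xi$ the \emph{selector} of $Q$.

\begin{lemma}\label{lem:product}
If $P\le D_1\times\dots\times D_m$, then $s(P)\le s(D_1)\cdots s(D_m)$.
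\end{lemma}
\begin{proof}
It suffices to consider $m=2$. Let $B\le D_1\times D_2$, and let $\varphi$ be a homomorphism from $B$ onto a projection algebra $Q$ with selector $\xi$. For $a$ in the first projection of $B$, put $Q_a:=\{\varphi(a,b):(a,b)\in B\}$. By idempotence, $Q_a$ is a quotient of a subalgebra of $D_2$, so $|Q_a|\le s(D_2)$.

For every term $f$ we have $Q_{f(a_1,\dots,a_p)}\supseteq Q_{a_{\xi(f)}}$. Hence the elements $a$ for which $Q_a$ is inclusion-maximal form a subalgebra of $D_1$. On this subalgebra, $a\mapsto Q_a$ is a homomorphism onto a projection algebra. So there are at most $s(D_1)$ maximal sets $Q_a$, and they cover $Q$.
\end{proof}

\subsection{Dynamic programming on orbits}

The following lemma does not involve polymorphisms.

\begin{lemma}\label{lem:orbits}
Consider variables with domains $U_v\subseteq A$, arbitrary constraints $R_1,\dots,R_m$ of arity at most $r$, and a tree decomposition. Let $Z_j$ be the set of assignments satisfying $R_1,\dots,R_j$. Let $\cG_j$ be the group of all families $(g_v)$, with $g_v$ a permutation of $U_v$, that preserve each of $R_1,\dots,R_j$. Suppose that for every $j$ and every bag $Y$ the set $Z_j|_Y$ consists of at most $\Lambda'$ orbits of $\cG_j$. Then in time $\Lambda'\cdot n^{\Oh(1)}$ we can find a member of $Z_m$, or conclude that there is none.
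\end{lemma}
\begin{proof}
We view $\cG_j$ as a permutation group on the pairs $(v,a)$ with $a\in U_v$. Orbits of points, transporting elements, point stabilizers, and generating sets of polynomial size can all be computed in polynomial time~\cite{FHL}. This gives a canonical representative for the orbit of any partial assignment. Move its first value to the least possible one, pass to the stabilizer of the resulting point, and continue with the next value. We also obtain a group element that maps the assignment to its representative.

For $j=0,\dots,m$ we compute generators of $\cG_j$ and the representatives of all orbits in $Z_j|_Y$, for every bag $Y$. For $j=0$ the group is a product of symmetric groups, and each bag has one orbit.

The group $\cG_{j+1}$ is the stabilizer of $R_{j+1}$ in $\cG_j$, and $R_{j+1}$ has only $\Oh(1)$ possible images. So the index is $\Oh(1)$, and Schreier's lemma gives coset representatives and generators. Applying the coset representatives, we rewrite each $Z_j|_Y$ as a union of $\Oh(\Lambda')$ orbits of $\cG_{j+1}$. In one bag containing the scope of $R_{j+1}$, we delete the orbits that violate it. Now $Z_{j+1}$ is the set of assignments whose restriction to every bag survives.

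We then make one bottom-up and one top-down pass over the tree. For adjacent bags $Y$ and $Y'$, we delete an orbit at $Y$ if its restriction to $Y\cap Y'$ is not the restriction of a surviving orbit at $Y'$. All sets involved are invariant under $\cG_{j+1}$, so this can be done by sorting canonical representatives of the restrictions. As usual for acyclic joins~\cite{Yannakakis}, the two passes leave exactly $Z_{j+1}|_Y$ at each bag.

At the end we recover a solution top-down. At each child we take a representative whose restriction lies in the required orbit, and transport it to agree with the assignment chosen at the parent.
\end{proof}

Fix the selector $\xi$ of some quotient of a subalgebra of $A$. A \emph{$\xi$-map} of an algebra $P$ is a map $x\mapsto f(x,\mathbf y)$, where $\xi(f)=1$ and $\mathbf y$ is a tuple over $P$. The $\xi$-maps form a monoid. If $P$ is a subalgebra of a product, they act coordinatewise, and every $\xi$-map of a projection of $P$ lifts to a $\xi$-map of $P$.

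Call a set $T\subseteq P$ a \emph{terminal class} if it is a minimal nonempty set closed under $\xi$-maps. Terminal classes are disjoint, and every element is sent into one of them by some $\xi$-map. If $x_1,\dots,x_p$ lie in terminal classes, then $f(x_1,\dots,x_p)$ lies in the class of $x_{\xi(f)}$. So the terminal classes form a projection algebra that is a quotient of a subalgebra of $P$. Consequently,
\begin{equation}\label{eq:terminal}
P\text{ has at most }s(P)\text{ terminal classes.}
\end{equation}

\begin{lemma}[Retraction lemma]\label{lem:retract}
Let $J$ be an instance with $S=\Sol(J)\neq\emptyset$. Suppose that we are given, for every feasible assignment to one variable, a solution extending it. Then in polynomial time we can compute a $\xi$-map $e$ of $S$ with the following property. For any assignment to at most $r+1$ variables, in time $\Lambda\cdot n^{\Oh(1)}$ we can find its extension in $e(S)$, or conclude that there is none.
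\end{lemma}
\begin{proof}
Restrict each domain $D_v$ to the set of feasible values. For each $v$, take a $\xi$-map of $D_v$ with the smallest image, and lift its parameters to the given solutions. Compose the resulting $\xi$-maps of $S$ and take an idempotent power $e=(e_v)$. Each $e_v$ has the smallest possible image $U_v$ among the $\xi$-maps of $D_v$. Moreover, $e(S)=S\cap\prod_vU_v$.

We apply Lemma~\ref{lem:orbits} to the constraints of $J$ restricted to the sets $U_v$, followed by the unary constraints given by the assignment. It remains to bound the number of orbits.

Let $\widetilde Z_j\supseteq S$ be the solution set of the first $j$ constraints of $J$ over the domains $D_v$, and let $p$ be a $\xi$-map of $\widetilde Z_j$. The map $e_vp_ve_v$ has image contained in $U_v$, so by minimality $e_vp_v$ permutes $U_v$. Both $e$ and $p$ preserve the first $j$ constraints. Hence $ep$, restricted to the sets $U_v$, belongs to $\cG_j$.

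Let $Y$ be a bag, and suppose that $x,x'\in Z_j|_Y$ can be sent into the same terminal class of $\widetilde Z_j|_Y$. Then $p(x)=p'(x')$ for some $\xi$-maps $p,p'$ of $\widetilde Z_j$. So $ep(x)=ep'(x')$, and $x,x'$ lie in one orbit of $\cG_j$. By~\eqref{eq:terminal} and Lemma~\ref{lem:product}, there are at most $\Lambda$ orbits. The final unary constraints replace the group by subgroups of index $\Oh(1)$, so for them the number of orbits is $\Oh(\Lambda)$.
\end{proof}

\subsection{Solving instances with nilpotent domains}

\begin{proof}[Proof of Theorem~\ref{thm:nil}]
Let $\cD$ be a family of nilpotent subalgebras of $A$ that is closed under taking subalgebras. By induction on $|\cD|$ we prove the theorem for instances with all domains in $\cD$. If all members of $\cD$ are singletons, there is nothing to do. Otherwise let $D$ be a largest member, and let $X$ be the set of variables with domain $D$. Take $\varphi\colon D\to Q$ from Lemma~\ref{lem:top}.

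Let $S_j$ be the solution set of the first $j$ constraints. By induction we can search in $S_j$ once the value of $\varphi$ is prescribed on every variable of $X$, and the values of some further variables are fixed. We call this a \emph{query}. We compute information about $S_0,S_1,\dots$ in turn, and reject if some $S_j$ is empty. The algorithm makes polynomially many queries, and the depth of the induction is constant.

\paragraph{Case 1: $Q$ is a projection algebra.}
Let $\xi$ be its selector. We maintain, for every assignment to one variable that is feasible in $S_j$, an extension in $S_j$. To pass to $S_{j+1}$ it suffices to find, for each assignment $\pi$ to a set $M$ of at most $r+1$ variables, an extension of $\pi$ in $S_j$ if one exists. We may assume that each single value of $\pi$ is feasible.

Using Lemma~\ref{lem:retract}, we look for $y\in e(S_j)$ with $y|_M=e(\pi)$. If there is none, then $\pi$ is infeasible. Otherwise we query for an extension of $\pi$ that agrees with $y$ under $\varphi$ on all of $X$.

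Suppose that $\pi$ is feasible. The algebra $S_j|_M$ is nilpotent and contains $\pi$. Apply Lemma~\ref{lem:return} to its full congruence, with $\alpha=e$. Both $\alpha$ and $\beta$ are then $\xi$-maps, so some $\xi$-map sends $e(\pi)$ to $\pi$. Lift it to a $\xi$-map $p$ of $S_j$. The solution $p(y)$ extends $\pi$. It agrees with $y$ under $\varphi$, since $\xi$-maps act on $Q$ as the identity. So the query succeeds.

\paragraph{Case 2: $Q$ is affine.}
The set $V_j:=\{\varphi(\sigma|_X):\sigma\in S_j\}$ is a coset in the abelian group $Q^X$. We maintain a point of $V_j$ and an irredundant generating set of the corresponding subgroup. Initially $V_0=Q^X$.

Let $M$ be the scope of the next constraint and let $P:=S_j|_M$. For $\pi\in P$, let $F_\pi\subseteq V_j$ be the coset obtained from the solutions that extend $\pi$. We claim that all these cosets have the same size. Let $m$ be a term acting on $Q$ as $x-y+z$, and put $h(x,y):=m(x,y,y)$. Then $F_{h(\pi,\rho)}\supseteq F_\pi-F_\rho+F_\rho$, so
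\[
|F_{h(\pi,\rho)}|\ge\max(|F_\pi|,|F_\rho|).
\]
By Lemma~\ref{lem:return}, we can get from $h(\pi,\rho)$ back to $\pi$ by the maps $h(\cdot,\rho)$ and $h(\cdot,\pi)$. The size never decreases along the way. Thus $|F_\pi|\ge|F_{h(\pi,\rho)}|\ge|F_\rho|$, which proves the claim.

The cosets $F_\pi$ cover $V_j$, so each has index at most $c:=|A|^r$ in $V_j$. Measure distances in $V_j$ from the stored point, where a step adds or subtracts a stored generator. Each $F_\pi$ has a point at distance less than $c$. By Schreier's lemma, its subgroup is generated by words of length less than $2c$. Hence $F_\pi$ is the smallest coset containing its points at distance less than $3c$.

There are polynomially many points at such distance. For each of them, and each tuple $\pi$ allowed by the next constraint, we make one query. The set $V_{j+1}$ is the smallest coset containing all points with a positive answer, and we compute its representation by linear algebra.
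\end{proof}

\section{Algorithm for centrally conservative languages}

Fix a congruence $\mu$ as in Definition~\ref{def:cc}. We write $\bar a$ for the $\mu$-class of a value $a$, and call $D_v/\mu$ the \emph{list} of $v$. Since $A/\mu$ is conservative, we may restrict a list to any subset.

A list is \emph{plain} if it is a projection algebra or a two-element affine algebra. A domain with a plain list is nilpotent, because we can append the full congruence to the chain in Definition~\ref{def:cc}. We show how to eliminate all other lists.

\subsection{Three types of lists}

Let $E\le A/\mu$. On each two-element subset of $E$, a binary term acts as the first projection, the second projection, or a semilattice operation. A binary term $g$ is \emph{oriented} on $E$ if the second possibility never occurs. We then write $a\to b$ if $a\neq b$ and $g(a,b)=b$. If $a\to b$, then $g(b,a)=b$, so there is no arc from $b$ to $a$. A strong component of this digraph is \emph{terminal} if no arc leaves it.

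A \emph{guard} on $E$ is a term $f$ of arity $p\ge3$ that is not the first projection on $E$, and satisfies $f(x_1,\dots,x_p)=x_1$ on $E$ whenever $x_1\in\{x_2,\dots,x_p\}$.

\begin{lemma}\label{lem:types}
Every list $E$ that is not plain has one of the following.
\begin{enumerate}
\item[(I)] An oriented term with an arc that enters a terminal component from outside.
\item[(II)] An oriented term with at least one arc, and with no arc between different strong components.
\item[(III)] A guard $f$ that is a ternary majority operation on $E$, or satisfies $f(x,z,\dots,z)=x$ on $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that a binary term $g_0$ acts as a semilattice operation on some pair. Then $g(x,y):=g_0(g_0(x,y),x)$ is oriented and has an arc. If some arc joins different strong components, then we can follow arcs to a terminal component and get (I). Otherwise we get (II).

So assume that every binary term is a projection on every pair. Suppose that a binary term $g$ is not a projection on $E$. Then pairs of both kinds occur, so some triangle contains both. After possibly swapping the arguments of $g$, there are $a,b,c$ such that $g$ is the second projection on $\{a,b\}$ and $\{b,c\}$, and the first on $\{a,c\}$. The term $g(g(g(x,y),z),x)$ returns $x$ whenever two of its arguments are equal, and it sends $(a,b,c)$ to $c$. This gives (III).

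Now assume that all binary terms are projections on $E$. If $|E|=2$, then by Post's classification~\cite{Post} the list $E$ is plain or has a majority term. Let $|E|\ge3$, and take a term of least arity that is not a projection on $E$. By \'Swierczkowski's lemma~\cite{Swier} and inspection of the ternary case, up to a permutation of arguments it is one of the following.
\begin{itemize}
\item A majority operation, or a \emph{semiprojection}: an operation that returns its first argument whenever two arguments are equal. Both give (III).
\item An operation $q$ with $q(x,y,y)=q(x,y,x)=q(y,y,x)=x$. Then $q(x,q(x,y,z),z)$ is a majority operation.
\item A minority operation $m$. Take distinct $a,b,c\in E$. By conservativity and a permutation of arguments we may assume that $m(a,b,c)=b$. Then $m(m(x,y,z),y,z)$ is a semiprojection that sends $(a,b,c)$ to $c$.\qedhere
\end{itemize}
\end{proof}

\subsection{Moving inside strong components}

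In this subsection $g$ is an oriented term on $E$, and subalgebras and quotients are taken with respect to $g$ alone. In an algebra $P$, the \emph{move by $y\in P$} is the map $x\mapsto g(x,y)$. On a coordinate with values in $E$, a move either follows an arc or changes nothing.

Every strong component with at least two elements has a simple quotient with at least two elements. We call such quotients \emph{primitive}. They are again conservative, oriented, and strongly connected. If there is an arc between two blocks of the quotient, then by conservativity there is an arc from every element of the first block to every element of the second.

\begin{lemma}\label{lem:rect}
A subdirect product of two primitive algebras is the full product or the graph of an isomorphism. If all binary projections of a subdirect product of primitive algebras are full, then it is the full product.
\end{lemma}
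\begin{proof}
For a binary relation $R$, write $R(a)$ for the set of neighbors of $a$. We use the following observation.
\begin{quote}
$(*)$ Let $K$ be primitive, and let $B$ be an algebra in which every element can be reached from every other by moves. Let $R\le K\times B$, with all sets $R(a)$ nonempty. If $R(c)=B$ for some $c$, then $R$ is full.
\end{quote}
Indeed, if $c\to d$, then $g(d,c)=d$. So $R(d)$ is closed under all moves in $B$, and $R(d)=B$. Strong connectivity of $K$ finishes the argument.

Let $R\le K\times K'$ be subdirect, with $K,K'$ primitive. We first show that if every two elements of $K$ have a common neighbor, then $R$ is full. Suppose that $a_1,\dots,a_p$ is a smallest subset of $K$ without a common neighbor, so $p\ge3$. Consider
\[
R':=\{(x,y)\in K^2: x,y,a_3,\dots,a_p\text{ have a common neighbor}\}.
\]
By idempotence, $R'$ is a subalgebra. It is symmetric, $R'(a_3)=K$, and $(a_1,a_2)\notin R'$, contrary to $(*)$. Hence all elements of $K$ have a common neighbor, and $R$ is full by $(*)$ with the coordinates exchanged.

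Next let $\tau\le K^2$ be reflexive, symmetric, and different from the equality. Repeated squaring under composition turns $\tau$ into a congruence, which is full because $K$ is simple. By the previous paragraph, a reflexive symmetric subalgebra of $K^2$ with a full square is itself full. So $\tau$ is full.

If $R$ is not the graph of a bijection, then by symmetry two distinct elements of $K$ have a common neighbor. So $R\circ R^{-1}$ is full, and hence so is $R$. This proves the first statement.

Let $R\le K_1\times K_2\times K_3$ have full binary projections. Fixing one coordinate leaves a subdirect product of the other two. If one of these products is full, then $R$ is full by $(*)$. Otherwise any two coordinates of a tuple of $R$ determine the third. Choose arcs $u\to x$ in $K_1$ and $c\to d$ in $K_3$, and tuples $(x,y,c),(u,w,d)\in R$. Applying $g$ to them gives $(x,y,d)$ or $(x,w,d)$. Either one shares exactly two coordinates with one of the chosen tuples, a contradiction.

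For higher arity, all ternary projections are now known to be full. Fixing the last coordinate therefore leaves a relation with full binary projections, and we use induction.
\end{proof}

\begin{lemma}\label{lem:approach}
Let $K_1,\dots,K_p$ be terminal components of $E$, each with at least two elements, and let $\pi\in\prod_iK_i$. Let $P\le E^p$ satisfy $K_i\subseteq P|_{\{i\}}$ and $\pi|_{\{i,j\}}\in P|_{\{i,j\}}$ for all $i,j$. Then from every $y\in P\cap\prod_iK_i$ a sequence of moves in $P$ leads to a tuple $y^*$ with $y^*_i\to\pi_i$ for all $i$.
\end{lemma}
\begin{proof}
The tuples reachable from $y$ form a subalgebra of $\prod_iK_i$. It is subdirect, since we can move any one coordinate along any path. Let $Q$ be its image in a product of primitive quotients of the $K_i$, and write $[a]$ for the block of $a$.

Call $i$ and $j$ \emph{aligned} if $i=j$ or $Q|_{\{i,j\}}$ is the graph of an isomorphism $\psi_{ij}$. This is an equivalence relation. For aligned $i\ne j$ we claim that $\psi_{ij}([\pi_i])=[\pi_j]$. Take a tuple of $Q$ whose $i$-th entry $x$ satisfies $x\to[\pi_i]$, and move it by a tuple of $P$ that agrees with $\pi$ on $i$ and $j$. On these two coordinates we get $([\pi_i],\psi_{ij}(x))$ or $([\pi_i],[\pi_j])$. The first is impossible, as $\psi_{ij}$ is injective. This proves the claim.

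Choose one coordinate from each class of aligned coordinates. By Lemma~\ref{lem:rect}, the projection of $Q$ to them is full. So some tuple of $Q$ has an in-neighbor of $[\pi_i]$ at every chosen coordinate $i$. By the claim, the same holds at all coordinates. Any reachable tuple with this image is the required $y^*$.
\end{proof}

\subsection{Splitting variables}

Let $\cL$ be a family of lists closed under taking nonempty subsets, and let $E$ be an inclusion-maximal member that is not plain. Assume that we can solve instances with all lists in $\cL\setminus\{E\}$. Let $I$ be an instance with all lists in $\cL$, and let $X\ne\emptyset$ be the set of variables with list $E$. We may assume that every variable occurs in a constraint.

An \emph{occurrence} is a pair $(v,C)$, where $v\in X$ and $C$ is a constraint on $v$. For every $v\in X$ we choose one occurrence as the root, and join it to each other occurrence of $v$ by a \emph{link}. For a set $W$ of links, give every occurrence its own copy of the variable, and require two copies to be equal only if they are joined by a link in $W$. Let $S_W$ be the solution set of this relaxed instance. Its coordinates are the occurrences and the variables outside $X$. If $W$ contains all links, then $S_W$ is $\Sol(I)$.

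An occurrence is \emph{bound} in $W$ if it is an end of a link in $W$, and \emph{free} otherwise. A \emph{query} asks for a member of $S_W$ in which the occurrences are restricted to given subalgebras, where \emph{every bound occurrence gets a list different from $E$}.

We can answer queries. Project every free occurrence out of its constraint, and identify the bound occurrences of $v$ with $v$ itself. All lists of the resulting instance lie in $\cL\setminus\{E\}$. The given tree decomposition is valid for it, and has no larger cost.

To \emph{prune} means to find a variable $v\in X$ and a class in $E$ that no solution of $I$ uses at $v$. For this it suffices to find a class that no member of some $S_W$ uses at some occurrence. We show that polynomially many queries suffice to solve $I$ or to prune.

\subsection{Lists of type (I)}

\begin{lemma}\label{lem:typeI}
If $E$ is of type (I), then with polynomially many queries we can solve $I$ or prune.
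\end{lemma}
\begin{proof}
Let $g$ be the oriented term, let $K$ be the terminal component, and let $a\to b$ with $a\notin K$ and $b\in K$. Moves by $g$ never take the class of an occurrence out of $K$.

A member of $S_W$ is \emph{clean} if no bound occurrence has class $a$. A pair $(o,z)$, with $o$ an occurrence and $z\in K$, \emph{passes} if some clean member of $S_W$ has class $z$ at $o$. This can be tested by one query. The set $W$ is \emph{good} if all pairs pass. Subsets of good sets are good.

If the set of all links is good, we have found a solution of $I$. Otherwise we greedily find an inclusion-minimal set $W$ that is not good.

\paragraph{Case 1: some pair $(o,z)$ with $o$ bound does not pass.}
We claim that no member of $S_W$ has class $z$ at $o$, so we can prune. Suppose otherwise, and among such members choose $\sigma$ with the largest number of occurrences whose class is in $K$. It is not clean, so $\bar\sigma_u=a$ for some bound occurrence $u$. Let $oo'$ be a link in $W$, and let $W':=W\setminus\{oo'\}$. The set $W'$ is good.

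Move $\sigma$ by a member of $S_{W'}$ that has class $b$ at $u$. Now the class of $u$ is in $K$, and so are the classes of $o$ and $o'$. We next return both of the latter to $z$ by moves in $S_{W'}$. If $|K|=1$, there is nothing to do. Otherwise apply Lemma~\ref{lem:approach} to the pairs of classes that members of $S_{W'}$ take at $(o,o')$, with $\pi=(z,z)$. Its assumptions hold because $W'$ is good and $\sigma\in S_{W'}$. We reach a pair of in-neighbors of $z$, and one more move by $\sigma$ gives $(z,z)$.

Let $\alpha$ be the composition of all these moves. On $\{o,o'\}$, the solution $\alpha(\sigma)$ agrees with $\sigma$ modulo $\mu$. Apply Lemma~\ref{lem:return} to $S_{W'}|_{\{o,o'\}}$. The map $\beta$ from that lemma is a sequence of moves by $\sigma$. So further moves in $S_{W'}$ lead to a solution $\sigma'$ that agrees with $\sigma$ exactly on $\{o,o'\}$. Then $\sigma'\in S_W$, it has class $z$ at $o$, and it has more occurrences in $K$ than $\sigma$. This is a contradiction.

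\paragraph{Case 2: all pairs with a bound occurrence pass.}
Then some pair $(o,z)$ with $o$ free does not pass. For every bound occurrence $u$, some member of $S_W$ has class $b$ at $u$. Thus, if $\sigma\in S_W$ has class $a$ at $u$, one move in $S_W$ puts $u$ into $K$. Repeating this, we can make any member of $S_W$ clean, and we may start with any bound occurrence of class $a$.

If no clean member has the class of $o$ in $K$, then no member does, and we prune. Otherwise we greedily find an inclusion-maximal set $\Sigma\ni o$ of occurrences such that some clean member has all of $\Sigma$ in $K$. We also compute the set $Z$ of classes that such members take at $o$. We have $\emptyset\ne Z\subsetneq K$, so there is an arc $x\to x'$ with $x\in Z$ and $x'\in K\setminus Z$.

We claim that no member of $S_W$ has class $x'$ at $o$, so we can prune. Suppose that $\sigma$ does. Take a clean $y$ with $\Sigma$ in $K$ and $\bar y_o=x$. Then $g(y,\sigma)$ has $\Sigma$ in $K$, and class $x'$ at $o$. As $x'\notin Z$, it is not clean. Making it clean puts an occurrence outside $\Sigma$ into $K$, contrary to the maximality of $\Sigma$.
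\end{proof}

\subsection{Lists of types (II) and (III)}

Let $f$ be the oriented term in type (II), or the guard in type (III). A \emph{pool} for $W$ is a subset of $S_W$ that contains an extension of every feasible assignment to at most four occurrences. A \emph{box} assigns a proper subset of $E$ to every occurrence. A solution \emph{lies in} the box if its classes belong to these subsets. One query searches a box, even if the values of some occurrences are prescribed.

In the next two lemmas we are given a pool for $W$, and we assume that at every occurrence each class of $E$ is taken by a member of $S_W$. Also, $\pi$ is an assignment to a set $M$ of at most six occurrences.

\begin{lemma}\label{lem:shrink}
In polynomial time we can either conclude that $\pi$ is infeasible, or compute a box and a composition $\alpha$ of maps $x\mapsto f(x,\mathbf y)$, with parameters in $S_W$, such that
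\begin{enumerate}
\item[(i)] $\alpha(\pi)$ agrees with $\pi$ modulo $\mu$, and
\item[(ii)] $\alpha(\sigma)$ lies in the box for every $\sigma\in S_W$ extending $\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
For every occurrence $w$ we find one of the following two objects.
\begin{itemize}
\item A class that is not used at $w$ by any solution agreeing with $\pi$ modulo $\mu$.
\item A map $x\mapsto f(x,\mathbf y)$ that fixes the classes of $\pi$ and is not injective on the classes at $w$.
\end{itemize}
Then $\alpha$ is the composition of all the maps found. In the first case the box omits the class found at $w$. In the second case it allows at $w$ the image of $E$ under $\alpha$, which is a proper subset.

\paragraph{Type (III).}
If $w\in M$, omit any class other than $\bar\pi_w$. Let $w\notin M$. Split $M$ into sets $M_2,M_3$ of size at most three, and choose $a_1,\dots,a_p\in E$ with $f(a_1,\dots,a_p)\ne a_1$. For $j=2,\dots,p$, search the pool for a solution $y^j$ with class $a_j$ at $w$. For $j\in\{2,3\}$, require also that $y^j$ agree with $\pi$ on $M_j$ modulo $\mu$. Each search involves at most four occurrences, so if the search for $y^j$ fails, we may omit $a_j$ at $w$.

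Otherwise take the map $x\mapsto f(x,y^2,\dots,y^p)$. It fixes the classes of $\pi$, because $f$ is a guard. By conservativity, at $w$ it sends $a_1$ to some $a_j\ne a_1$, and it fixes $a_j$.

\paragraph{Type (II).}
Here every strong component is terminal. If the restriction of $\pi$ to some set of at most two occurrences is infeasible, then so is $\pi$. Assume that this does not happen. Let $K$ be a component with at least two elements, and take $y$ from the pool with $\bar y_w\in K$. For $i\in M$, let $K_i$ be the component of $\bar\pi_i$. Let $M'$ consist of those $i\in M$ with $|K_i|\ge2$ and $\bar y_i\in K_i$.

Apply Lemma~\ref{lem:approach} to the classes on $M'$ of the closure of the pool under $f$. It shows that moves lead from $y$ to a member $y^*$ of this closure with $\bar y^*_i\to\bar\pi_i$ for all $i\in M'$. Moves keep each class inside its component. So there is no arc from $\bar\pi_i$ to $\bar y_i^*$ for any $i\in M$, and $\bar y^*_w\in K$. Hence the move by $y^*$ fixes the classes of $\pi$. At $w$ it identifies $\bar y^*_w$ with its in-neighbors.

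To find a solution with these two properties, we compute the closure of the pool on the $\Oh(1)$ coordinates in $M\cup\{w\}$, keeping one full solution for each tuple obtained.
\end{proof}

\begin{lemma}\label{lem:extend}
With $\Oh(1)$ queries we can find an extension of $\pi$ in $S_W$, or conclude that there is none.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:shrink}. For $a\in E$, put $\near(a):=\{a\}$ if $f$ is a majority operation on $E$. Otherwise put $\near(a):=\{f(a,z,\dots,z):z\in E\}$. This is always a proper subset of $E$. In type (III) it is $\{a\}$. In type (II) it consists of $a$ and its out-neighbors, and $a$ either is isolated or has an in-neighbor. So each $y\in S_W$ defines a box $\near(y)$, which allows $\near(\bar y_w)$ at every occurrence $w$.

Let $B$ be the set of assignments to $M$ that agree with $\pi$ modulo $\mu$; it has size $\Oh(1)$. We build a set $\cY\subseteq S_W$ with at most one extension of each member of $B$. First, for every $\rho\in B$, we search the box of Lemma~\ref{lem:shrink} for an extension of $\rho$. Then, for each $y$ added to $\cY$, we compute $\alpha(y)$, and we search $\near(y)$ for an extension of every $\rho\in B$. A solution is added to $\cY$ whenever its restriction to $M$ is new. We claim that if $\pi$ has an extension $\sigma\in S_W$, then $\pi\in\cY|_M$.

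By Lemma~\ref{lem:shrink}, we have $\alpha(\pi)\in\cY|_M$. Suppose first that $f$ is not a majority operation on $E$. For $y\in\cY$, the solution $f(y,\sigma,\dots,\sigma)$ lies in $\near(y)$. So $\cY|_M$ is closed under $\alpha$ and under $\gamma:=f(\cdot,\pi,\dots,\pi)$. Apply Lemma~\ref{lem:return} to $S_W|_M$. The map $\beta$ from that lemma is a power of $\gamma$, so $\pi\in\cY|_M$.

Now suppose that $f$ is a majority operation on $E$, and take any $y\in\cY$. Let $B'\subseteq\cY|_M$ consist of the restrictions to $M$ of the solutions in $\near(y)$. It is a nonempty subalgebra of the nilpotent algebra $B\cap S_W|_M$. If two of three solutions lie in $\near(y)$, then so does their image under $f$. By Lemma~\ref{lem:absorb}, we have $B'=B\cap S_W|_M$, and this set contains $\pi$.
\end{proof}

\begin{lemma}\label{lem:typeII}
If $E$ is of type (II) or (III), then with polynomially many queries we can solve $I$ or prune.
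\end{lemma}
\begin{proof}
For $W=\emptyset$ all occurrences are free, so queries give a pool directly. We add the links one at a time. Given a pool for $W$, we first check whether some class is missing at some occurrence, and if so we prune.

Otherwise let $oo'$ be the next link. An assignment to at most four occurrences is feasible for $W\cup\{oo'\}$ if and only if it can be extended, by a common value at $o$ and $o'$, to an assignment feasible for $W$. The extended assignment involves at most six occurrences. So Lemma~\ref{lem:extend} gives a pool for $W\cup\{oo'\}$. Once all links are present, the pool is nonempty exactly when $I$ has a solution.
\end{proof}

\subsection{Solving instances with general domains}

\begin{proof}[Proof of Theorem~\ref{thm:cost} and Theorem~\ref{thm:main}(a)]
Let $\cL$ be a family of lists closed under taking nonempty subsets. By induction on $|\cL|$, we solve instances with all lists in $\cL$ in time $\Lambda\cdot n^{\Oh(1)}$. If all members of $\cL$ are plain, then all domains are nilpotent and we use Theorem~\ref{thm:nil}.

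Otherwise some inclusion-maximal member $E$ is not plain, because subsets of plain lists are plain. By Lemmas~\ref{lem:types}, \ref{lem:typeI}, and~\ref{lem:typeII}, polynomially many calls to the algorithm for $\cL\setminus\{E\}$ either solve the instance or prune. After pruning we delete the unused class from the list and start again. This reduces the number of variables with list $E$. When none is left, one more call finishes the work.

The depth of the induction depends only on $\Gamma$, and no call increases the cost of the decomposition. This proves Theorem~\ref{thm:cost}. Theorem~\ref{thm:main}(a) follows, since $\Lambda\le s(\Gamma)^{t+1}$.
\end{proof}

\section{Hardness for general languages}\label{sec:hard}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $B\le A$ have a homomorphism $\varphi$ onto a projection algebra $Q$ of size $k=s(\Gamma)$. Every relation on $Q$ is preserved by projections, so its preimage under $\varphi$ is preserved by all polymorphisms of $\Gamma$. By the theorem of Geiger and of Bodnarchuk \emph{et al.}~\cite{Geiger,BKKR}, such a relation can be defined from $\Gamma$ by conjunctions, equalities, and existential quantifiers. In other words, it is expressed by a gadget of constant size.

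If $k\ge3$, take an instance of $k$-\textsc{Coloring} and replace each edge by the gadget for $\varphi(x)\ne\varphi(y)$. If $k=2$, take an instance of \textsc{3-Sat} and replace each clause by the gadget for its preimage. In both cases satisfiability is preserved and the size grows by a constant factor.

For each gadget, duplicate a bag containing its interface and add its auxiliary variables to the duplicate. Equalities are removed by contracting edges, which does not increase the width. We get a path decomposition of width $t+\Oh(1)$. The claim follows from Theorem~\ref{thm:lampis} for $k\ge3$, and from the pw-SETH itself for $k=2$.
\end{proof}

Finally, we justify the assumption that $\Gamma$ contains all one-element unary relations. An arbitrary language has the same satisfiable instances as its core $\Gamma'$. Let $\Gamma''$ be $\Gamma'$ with all one-element unary relations added. Every algorithm for $\CSP(\Gamma'')$ solves $\CSP(\Gamma')$.

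Conversely, given an instance of $\CSP(\Gamma'')$, introduce a variable $x_a$ for each value $a$. Impose on these variables every constraint of $\Gamma'$ that the values themselves satisfy. Identify each variable that is required to equal $a$ with $x_a$, and reject if two such requirements conflict. In any solution the variables $x_a$ describe an automorphism of the core, and applying its inverse solves the original instance. The width grows by at most the size of the domain. So Theorem~\ref{thm:main} applies to an arbitrary language through $\Gamma''$.

\section{Conclusion}

\subsection{Special cases: groups and lists}\label{sec:special}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
Fixing $y$ in the equation $xy=z$ to a value with trivial second coordinate defines the relation ``$x$ and $z$ have the same second coordinate''. So every polymorphism $f$ acts on the two coordinates separately, as $(f_B,f_G)$. The operation $f_B$ preserves all subsets of $B$, and $f_G$ is a group homomorphism from a power of $G$ to $G$.

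Let $\mu$ be the equality of first coordinates. Then $A/\mu$ is conservative. On the second coordinates we have $f_G(\mathbf u,\mathbf c)=f_G(\mathbf u,\mathbf 1)\,f_G(\mathbf 1,\mathbf c)$. Hence, for $\mu$-related $\mathbf u$ and $\mathbf u'$, whether $f(\mathbf u,\mathbf c)=f(\mathbf u',\mathbf c)$ does not depend on $\mathbf c$. This is~\eqref{eq:tc} with $\ell=1$.
\end{proof}

For an example, take the language on $\mathbb Z_4$ with the constants, the relation $x+y=z$, and the relation ``$x,y,z$ do not all have the same parity''. Its polymorphisms are the maps $\sum_ic_ix_i$ with $\sum_ic_i=1$ and exactly one odd coefficient. Parity gives a projection algebra of size two. The operation $x+2y+2z$ forces $x$ and $x+2$ to be identified in any projection quotient of a subalgebra containing both parities. So $s(\Gamma)=2$, and the optimal base is $2$.

In this example every $\xi$-map is a permutation, so the retraction of Lemma~\ref{lem:retract} discards no feasible value. The saving from $4^t$ to $2^t$ in that lemma comes entirely from working with orbits.

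\subsection{Further research directions}

The lower bound holds for every language, while the algorithm needs an assumption. The natural complete statement is the following, and we have neither proved nor disproved it.

\begin{conjecture}
For every language $\Gamma$, the problem $\CSP(\Gamma)$ can be solved in time $s(\Gamma)^t\cdot n^{\Oh(1)}$, given a tree decomposition of width $t$.
\end{conjecture}

For $s(\Gamma)=1$ this is the algorithmic part of the CSP dichotomy theorem~\cite{Bulatov17,Zhuk}. A further difficulty appears for $s(\Gamma)=2$. On the set $\{c_1,\dots,c_m,+,-\}$ consider the idempotent operation $\circ$ given by
\[
c_i\circ c_j=+\ \ (i<j),\qquad c_i\circ c_j=-\ \ (i>j),\qquad c_i\circ b=b,\qquad b\circ x=b,
\]
where $b\in\{+,-\}$ and $x$ is arbitrary. A subalgebra with at least three elements contains some $c_i$ and a sign. Since $c_i\circ b=b\circ c_i$, every $c_i$ is identified with every sign in a projection quotient. So every language preserved by $\circ$ has $s(\Gamma)\le2$.

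An argument like Lemma~\ref{lem:typeI} may show that some variables cannot take the values $+$ and $-$. The remaining $m$ values do not form a subalgebra, so our induction stops. On those variables the solution is then unique if it exists, but we do not know how to find it with base $2$. Deciding whether this is possible, already for $m=3$, seems to be the next step towards the conjecture.

\end{document}
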